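\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}{}_{\mathrm{o}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{The odd Khovanov homology of 4-strand torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

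\begin{abstract}
We give a closed formula for the integral odd Khovanov homology of every $4$-strand torus link. Its torsion is a direct sum of groups of order $2$ and $3$. We replace the hypercube by a complex of sheaves on a cuspidal cubic curve, where adding a full twist becomes the periodicity of a hypersurface. We also deduce that every torus link $T(m,n)$ with $4\leq m\leq n$ has odd Khovanov homology with torsion of order $3$.
\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial has two closely related categorifications, the original homology of Khovanov \cite{Kho} and the odd homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. They coincide modulo $2$, but over the integers they behave quite differently. In particular, the calculations of Shumakovitch \cite{Shu} show that torsion of odd order appears much earlier in the odd theory.

Sch\"utz \cite{Sch} carried Bar-Natan's scanning algorithm \cite{BN} over to the odd theory, and used it to determine the odd Khovanov homology of the torus links $T(3,n)$. He obtained a periodic complex whose truncations give all of these groups, and found torsion of order $3$ for every $n\geq 4$. With four strands the homology grows quadratically in $n$, so no periodic complex of this kind can describe it. For the even theory, Kelom\"aki \cite{Kel} has used discrete Morse theory and computer calculations to obtain the homology of $T(4,n)$ in a large range of bidegrees, and he found many summands of order $4$.

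In this paper we determine the odd Khovanov homology of $T(4,n)$ over the integers, for all $n$ and in all bidegrees. The formula is Theorem \ref{thm:main}. It shows that the reduced homology is a direct sum of copies of $\Z$, $\Z/2\Z$ and $\Z/3\Z$, so that there is no torsion of order $4$. For example, the reduced homology of $T(4,4k+1)$ is
\[
\Z^{(2k+1)^2}\oplus(\Z/2\Z)^{2k^2}\oplus(\Z/3\Z)^{k^2}.
\]
The proof does not rely on computer calculations.

Instead of scanning through the diagram, we realize its hypercube by sheaves on a family of curves of arithmetic genus one. The crossings of the two middle strands then form the cyclic bar complex of a graded ring with three generators and one relation. The usual periodicity of hypersurfaces \cite{Eis} reduces everything to $n\leq 4$ and to the singular locus of the family, which turns out to be a thickened projective line.

Several ingredients have a history. Descriptions of the odd complex in terms of graphs are due to Bloom \cite{Blo} and to Dancso and Licata \cite{DL}, and Daemi \cite{Dae} related it to abelian gauge theory. The role of the cuspidal cubic is suggested by the work of Lekili and Perutz \cite{LPe} on the Fukaya category of the torus, where its Hochschild cohomology is calculated. The degeneration of a cusp with two marked points to a tacnode is familiar from Smyth \cite{Smy} and from Lekili and Polishchuk \cite{LPo}. Our periodicity argument is modelled on Orlov's theorem \cite{Orl} and on the twisted Hochschild homology in \cite{BFK}, although we do not need these results.

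Finally, we combine our formula with a stability argument of Sto\v{s}i\'c \cite{Sto} to find torsion of order $3$ for all torus links $T(m,n)$ with $4\leq m\leq n$. We do not determine the whole homology for $m\geq 5$.

\section{The odd complex of a Tait graph}\label{sec:graph}

We use the conventions of \cite{ORS} and \cite[\S 2]{Sch}. Let $\mathcal D$ be a connected oriented link diagram with $n_+$ positive and $n_-$ negative crossings. For a smoothing $c$ with $s$ circles, let $M$ be the group of integer combinations of the circles whose coefficients add up to $0$. The reduced complex assigns $\Lambda^*M$ to $c$, with $\Lambda^pM$ in bidegree
\[
(|c|-n_-,\ s-1-2p+|c|+n_+-2n_-).
\]
A merge induces the quotient map. A split induces left multiplication by the difference of the two new circles, ordered by an arrow at the crossing.

These maps are multiplied by signs so that all faces anticommute. Both compositions vanish exactly on the faces of types X and Y, which consist of a circle with two interlocking arcs. There the product of the four signs has to be $+1$ for type X and $-1$ for type Y. Reversing one of the two arrows exchanges these types. The homology $\rKh^{i,j}$ is a link invariant, and the unreduced homology is $\rKh^{i,j-1}\oplus\rKh^{i,j+1}$, see \cite{ORS}.

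Choose a checkerboard shading of $\mathcal D$. The Tait graph $G$ has the shaded regions as vertex set $V$ and the crossings as edge set $I$. Let $I_+$ consist of the crossings whose $0$-smoothing joins the shaded regions, and let $I_-=I-I_+$. We identify a smoothing with the set $S\subset I$ of crossings at which the shaded regions are joined, and write $S_\pm=S\cap I_\pm$.

Order and orient the edges, and let $\partial\colon\Z^I\to\Z^V$ be the boundary map. Let $A_S$ be the reduced homology group $\tilde H_0$ of the graph $(V,S)$, let $B_S=\ker(\partial|\Z^S)$, and put
\[
H_S=\Lambda^*(A_S\oplus B_S).
\]
For $e\notin S$ we have the natural algebra map $\rho_e\colon H_S\to H_{S+e}$, and we define $g_e\colon H_{S+e}\to H_S$ as follows. If $e$ joins two components of $(V,S)$, then $g_e$ is left multiplication of any lift by $\partial e$. Otherwise $g_e$ is contraction with the functional $\iota_e$ that takes a cycle to its coefficient of $e$. The $\rho_e$ commute with each other and with the $g_f$, and the $g_f$ anticommute. So we get a complex $C(G)=\bigoplus_SH_S$, whose differential on $H_S$ is
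\begin{equation}\label{eq:graphd}
\sum_{e\in I_--S}(-1)^{|\{f\in S_-\,:\,f<e\}|}\rho_e+(-1)^{|S_-|}\sum_{e\in S_+}g_e.
\end{equation}
We give $\Lambda^\alpha A_S\otimes\Lambda^\beta B_S$ the \emph{degree} $d=\alpha-\beta+|S_-|$ and the \emph{weight} $\nu=\alpha-\beta+|S_+|$.

\begin{lemma}\label{lm:graph}
The complex $C(G)$ is isomorphic to the reduced odd Khovanov complex of $\mathcal D$. Degree $d$ and weight $\nu$ correspond to the bidegree
\[
(d-\nu+|I_+|-n_-,\ |V|-1+|I_+|-2\nu+n_+-2n_-).
\]
\end{lemma}

\begin{proof}
The circles of $S$ divide the sphere into a shaded part, which retracts to $(V,S)$, and an unshaded part. By Mayer--Vietoris and Alexander duality, their group $M_S$ is $A_S\oplus B_S^*$. Here the difference of the unshaded regions to the left and right of $e$ corresponds to $\iota_e$. Merges become the obvious quotient maps. We choose the arrows so that a split is multiplication by $\iota_e$ for $e\in I_-$, and by $\partial e$ for $e\in I_+$.

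Let $A_S$ act on $H_S$ by left multiplication and $B_S^*$ by contraction. Let $b_S$ be the rank of $B_S$, and choose a generator $o_S$ of $\Lambda^{b_S}B_S$. Then
\[
\Lambda^*M_S\to H_S,\qquad \omega\mapsto(-1)^{b_S|\omega|}\,\omega\cdot o_S
\]
is an isomorphism. The $\rho_e$ commute with the actions and the $g_e$ anticommute with them. They therefore correspond to merges and splits up to the following signs, where $\kappa=\pm1$ is defined by the second column.
\[
\begin{array}{lll}
\rho_e\text{ a merge:}&\rho_e(o_S)=\kappa\, o_{S+e}&\text{sign }\kappa,\\
\rho_e\text{ a split:}&\rho_e(o_S)=\kappa\,\iota_eo_{S+e}&\text{sign }(-1)^{b_S+1}\kappa,\\
g_e\text{ a merge:}&g_e(o_{S+e})=\kappa\, o_S&\text{sign }\kappa,\\
g_e\text{ a split:}&g_e(o_{S+e})=\kappa\,\partial e\cdot o_S&\text{sign }(-1)^{b_S}\kappa.
\end{array}
\]
Since $C(G)$ is a complex, we only have to check the faces of types X and Y.

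Such a face starts at some $S$, adds an edge $e\in I_-$ and removes an edge $f\in S_+$. The edge $e$ closes a cycle $\gamma$ with $\iota_e\gamma=1$ and $\iota_f\gamma=\pm1$. Take $o_{S+e}=\gamma\wedge o_S$ and $o_{S-f}=o_{S+e-f}=o_S$. The four signs from the table have product $-\iota_f\gamma$, and the four signs from \eqref{eq:graphd} have product $-1$. So the total is $\iota_f\gamma$.

Up to orientation and shading preserving diffeomorphisms of the sphere, there are two configurations of the circle with its two oriented arcs. They are distinguished by their type, and also by $\iota_f\gamma$. Hence we have a sign assignment, or we have one after exchanging X and Y on all faces. In the second case we exchange left and right in the identification of $M_S$. This reverses the arrows on $I_-$, and so exchanges X and Y without changing the calculation.

For the gradings, note that $\Lambda^\alpha A_S\otimes\Lambda^\beta B_S$ corresponds to exterior degree $p=\alpha+b_S-\beta$. We also have $s-1=|V|-1-|S|+2b_S$ and $|c|=|S_-|+|I_+|-|S_+|$.
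\end{proof}

\section{A family of cuspidal curves}\label{sec:family}

All our schemes are defined over $\Z$ and carry an action of the multiplicative group, and all sheaves and maps are equivariant. So cohomology groups are graded, and we call this grading the \emph{weight}. We write $\mathcal F\sh{i}$ for the sheaf $\mathcal F$ with all weights raised by $i$.

Let $w$ be a variable of weight $-1$, and put $r=1/w$, $a=r^2$, $b=r^3$ and $\Gamma=\Z[a,b]\subset\Z[r]$. The cuspidal cubic $E$ is the union of $U_0=\Spec\Z[w]$ and $U_\infty=\Spec\Gamma$. We write $\mathcal F(m)$ for the twist of $\mathcal F$ by $m$ times the divisor $w=0$. For $m\geq1$, the group $H^0(E,\cO(m))$ has basis $1,r^2,\ldots,r^m$ and $H^1(E,\cO(m))=0$. The group $H^1(E,\cO)$ is generated by the class of $r$. Since $E$ is covered by two affine sets, vanishing of $H^1(E,\mathcal F)$ passes to quotients of $\mathcal F$, and to $\mathcal F(m)$ for $m\geq0$.

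Let $z$ be a second variable of weight $-1$, and consider the functions
\[
v=1,\quad \xi=\frac1z+\frac1{w-z}-\frac1w,\quad y=\frac1{z^2},\quad \mu=\frac1{z(w-z)},\quad y_0=(w-z)\mu^2.
\]
We give $v,\xi,\mu$ the degree $1$, and $y,y_0$ the degree $2$. This degree is independent of the weight. The functions satisfy
\[
\xi=w\mu-rv,\qquad y=wy_0-\mu v.
\]
We use these formulas to glue the polynomial rings $\Gamma[v,\xi,y]$ and $\Z[w][v,\mu,y_0]$ to a sheaf $P$ of graded algebras on $E$. The polynomials
\begin{align*}
W&=y^2-(\xi^2-av^2)y+a\xi^2v^2+2b\xi v^3+a^2v^4,\\
W^0&=y_0^2-w\mu^2y_0+\mu^3v
\end{align*}
satisfy $W=w^2W^0$, and they vanish on the above functions. Put
\[
R=P/(W),\qquad \pi\colon C=\Proj R\to E,\qquad L=\cO_C(1),\qquad N=\cO_E(1)\sh2.
\]
Then $N\cong P_2/\mathrm{Sym}^2P_1$, and $W,W^0$ span a copy of $N^2$ in $P_4$. The fibre of $C$ over the cusp is the tacnodal curve $y(y-\xi^2)=0$.

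We write $W_v,W_\xi,W_y$ for the partial derivatives, and we set $v=1$ when we regard sections as functions. Formulas in $v,\xi,y$ have obvious counterparts over $U_0$. We also need the function
\[
\varepsilon=\xi(y-a)-b=z^{-3}.
\]
If a Cartier divisor has an equation $\zeta$ in a neighbourhood of it, we write $[1/\zeta]\in H^1(\cO)$ for the \v{C}ech class of $1/\zeta$. This class restricts to $0$ on the divisor.

\begin{lemma}\label{lm:family}
\begin{enumerate}
\item The map $\pi$ is flat. For $j\geq1$ we have $\pi_*L^j=R_j$, $R^1\pi_*L^j=0$ and $H^1(E,R_j)=0$.
\item The divisor $v=0$ is the sum of two sections $D,D'$ in the smooth locus of $\pi$, with equations $z$ and $z-w$. Over $U_0$ we have $C=E\times U_0$, with $z$ the coordinate on $E$.
\item The form $dz$ generates the dualizing sheaf $\omega$ of $\pi$.
\item For the $k$-fold fibre power $C^k$ over $E$, the ring $H^*(C^k,\cO)$ is the exterior algebra on $[1/w],[1/z_1],\ldots,[1/z_k]$. On $C$ we have $[1/(z-w)]=[1/z]-[1/w]$.
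\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is free on $1,y$ over $\mathrm{Sym}\,R_1$, which gives flatness and the direct images. The transition formulas give
\begin{equation}\label{eq:filt}
R_1/\cO v=\cO(1)\sh1,\qquad R_j/vR_{j-1}=\cO(j)\sh j\oplus\cO(j-1)\sh j\quad(j\geq2).
\end{equation}
The section $\xi$ of $R_1/\cO v$ has boundary $\pm[r]$. So $H^1(E,R_1)=0$, and (1) follows.

On $E\times U_0$, the functions $1,\mu$ are a basis for the sections of $\cO(D+D')$. For $j\geq2$, the functions $\mu^j,\mu^{j-2}y_0$ restrict to a basis for the sections of $\cO(jD+jD')$ on $D+D'$. So $R(U_0)$ is the section ring of this ample divisor. Over $U_\infty$, the divisor $v=0$ consists of the disjoint sections $y=\xi^2$ and $y=0$. Near the first one, $z=y/\varepsilon$ is a unit times $v/\xi$. The involution $z\mapsto w-z$, which fixes $\xi$ and sends $y$ to $\xi^2-a-y$, takes care of the second one. This proves (2).

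Differentiation gives
\begin{equation}\label{eq:field}
\partial_z\xi=-W_y,\qquad\partial_zy=W_\xi,
\end{equation}
and likewise over $U_0$. So (3) follows from adjunction and (2).

The class $[1/z]$ pairs with $dz$ to give residue $1$, so it generates $R^1\pi_*\cO$. The first claim in (4) now follows from the K\"unneth formula. Finally, $\xi$ is a function on $C$ with polar parts $1/z$, $1/(w-z)$ and $-1/w$ along $D$, $D'$ and the fibre $w=0$. Over $U_0$ this is clear. Over $U_\infty$ note that $\xi-1/z=(a\xi+b)/y$ is regular along $D$, and use the involution.
\end{proof}

Let $\Omega=\Omega^1_{C/E}$. By Lemma \ref{lm:family}(3), the canonical map $\Omega\to\omega$ can be identified with the contraction $\partial_z\colon\Omega\sh1\to\cO_C$. Its cokernel is $\cO_Z$, where $Z$ is the singular locus of $\pi$. Since $Z$ is disjoint from $v=0$, it is finite over $E$, and $v$ trivializes $L$ near $Z$. We put
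\[
\cQ_0=\pi_*\cO_Z,\qquad \cQ_1=\pi_*\ker(\partial_z\colon\Omega\sh1\to\cO_C).
\]
By \eqref{eq:field}, these are the Koszul homology sheaves of $(W_\xi,W_y)$ on $C$.

The corresponding groups for a single cusp are the Koszul homology groups $Q_0,Q_1$ of $(2\varepsilon,3y^2)=(2s^3,3s^4)$ on $\Z[s^2,s^3]$, where $s=1/z$. The syzygies are $h\cdot(3s,-2)$ with $h\in s^2\Z[s]$, and the trivial ones have $h\in s^3\Z[s^2,s^3]$. Therefore
\begin{equation}\label{eq:cusp}
\begin{aligned}
Q_0&=\Z\cdot1\oplus\Z\cdot y\oplus(\Z/2\Z)\varepsilon\oplus(\Z/3\Z)y^2\oplus(\Z/2\Z)y\varepsilon,\\
Q_1&=\Z\cdot e_6\oplus\Z\cdot ye_6.
\end{aligned}
\end{equation}
The generators have weights $0,2,3,4,5$ and $6,8$, and $\varepsilon e_6=y^2e_6=0$.

\begin{lemma}\label{lm:blocks}
Let $j\in\{0,1\}$ and $m\geq0$. Then $\cQ_j(U_0)=Q_j[w]$ and $\cQ_j(U_\infty)=Q_j[\xi]$, where $\Gamma$ acts by
\begin{equation}\label{eq:action}
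a=\xi^2-2y,\qquad b=3\xi y-\xi^3-\varepsilon.
\end{equation}
We have $H^1(E,\cQ_j(m))=0$ and $H^0(E,\cQ_j(m))=\bigoplus_{i=0}^mQ_j\xi^i$. The $\Gamma$-module $Q_0[\xi]$ is generated by $1,\xi,y,\xi y$.
\end{lemma}

\begin{proof}
The statement over $U_0$ follows from Lemma \ref{lm:family}(2). Over $U_\infty$ we need the Koszul homology of $(W_y,W_\xi,W,b^2-a^3)$ on the polynomial ring in $a,b,\xi,y$. We can use $\xi,y,\varepsilon$ and $W_y=2y-\xi^2+a$ as coordinates instead. Modulo $W_y$ we get \eqref{eq:action} and
\[
W_\xi=-2\varepsilon,\quad W=3y^2-2\varepsilon\xi,\quad b^2-a^3=\varepsilon^2+8y^3-3\xi^2y^2-2\varepsilon\xi(3y-\xi^2).
\]
A triangular change turns these three elements into $2\varepsilon$, $3y^2$ and $\varepsilon^2-y^3$. Hence $\cQ_j(U_\infty)=Q_j[\xi]$. Modulo $a$ and $b$, the equations $W_y=W=0$ say that $\xi^2=2y$ and $y^2=0$. This gives the generators, by the graded Nakayama lemma.

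On the overlap of the two charts of $Z$ we have
\[
\xi=-r(1+w^2y+w^3\varepsilon+w^4y^2+w^5y\varepsilon).
\]
As $y$ and $\varepsilon$ are nilpotent, $1/\xi$ is a unit times $w$ in $Q_0[w]$, and $Q_0[w]=Q_0[1/\xi]$. So $Z$ is the projective line over $Q_0$, and $\cO_E(m)$ pulls back to the standard line bundle of degree $m$. The generators of $\cQ_1$ on the two charts differ by a unit of weight $0$. It has the form $\pm(1+cw^2y)$ with $c\in\Z$, and so it extends to a unit over $U_0$. The cohomology groups follow.
\end{proof}

\section{The hypercube as a complex of sheaves}\label{sec:cube}

Let $n\geq2$, and present the negative torus link $T(4,-n)$ as the closure of $(\sigma_1\sigma_3\sigma_2)^{-n}$. Shade the inner and outer regions, and the regions between the two middle strands. The Tait graph $G$ is then a cycle with vertices $0,\ldots,n-1$, each of which is joined to two further vertices $p$ and $p'$. The set $I_-$ consists of the edges $e_i$ from $i$ to $i+1$ in the cycle. The set $I_+$ consists of the $2n$ remaining edges, which we call \emph{spokes}.

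Let $X=C^n$, with structure map $\Pi\colon X\to E$ and coordinates $z_0,\ldots,z_{n-1}$. Put $z_p=0$ and $z_{p'}=w$, and let $z_e$ be the difference of the coordinates at the head and tail of an edge $e$. For a spoke $e$, let $D_e\subset X$ be the corresponding preimage of $D$ or $D'$, and let $K_e=[\cO(-D_e)\to\cO]$. For $e=e_i$, let $D_e$ be the diagonal of the factors $i$ and $i+1$, and let $K_e$ be a locally free resolution of $\cO_{D_e}$ with $K_e^0=\cO$. Put $K_S=\bigotimes_{e\in S}K_e$. The inclusions $\cO\to K_e$ give maps $\rho_e\colon K_S\to K_{S+e}$.

The complex $K_{I_-}$ is supported on the small diagonal $C\subset X$, and it represents the derived self-intersection of the diagonal in $C^2$. So its cohomology sheaves in degrees $0$ and $-1$ are $\cO_C$ and $\Omega$, and the others are supported on $Z$. Let $\cA$ be obtained by truncating $K_{I_-}$ to degrees $\geq-1$ and pushing out along $\Omega\to\omega$. The map $K_{I_-}\to\cA$ is a quasi-isomorphism away from $Z$.

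Now take the cube $(K_S)_{S\subset I_-}$, with $K_S$ in position $|S|$, and replace its last vertex by $\cA$. Let $\cM$ be the tensor product of its total complex with $\cO(\sum_{e\in I_+}D_e)=L^{\boxtimes n}$.

\begin{proposition}\label{prp:cube}
The weight $\nu$ part of the hypercohomology $\mathbb H^d(X,\cM)$ is isomorphic to $\rKh^{d-\nu-n,\,1-3n-2\nu}(T(4,-n))$.
\end{proposition}

\begin{proof}
For a spoke $e$, the line bundle $\cO(D_e)$ is the homotopy fibre of the projection $g_e\colon K_e(D_e)\to\cO[1]$. Using the generator $1/z_e$, we identify $K_e(D_e)$ with $K_e\sh1$ in the derived category. Near $D_e$ we can write $K_e=\cO[\theta_e]$ with $d\theta_e=z_e$, and we choose the sign so that $g_e=\partial/\partial\theta_e$.

This expands $\cM$ into a cube indexed by all $S\subset I$. The vertex $I_-$ is $\cA$. Every other vertex $S$ is quasi-isomorphic to $K_S\sh{|S_+|}$, because $Z$ is disjoint from the divisors of the spokes. Filtering by the position in the cube gives a spectral sequence whose first differential has the form \eqref{eq:graphd}. We claim that its first page is $C(G)$.

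By Lemma \ref{lm:family}(4) we can identify $A_\emptyset$ with $H^1(X,\cO)$ so that $\partial e=g_e(1)$ for every spoke. Let $S\neq I_-$ and $Y_S=\bigcap_{e\in S}D_e$. Then $Y_S$ is a fibre power of $C$ if $p$ and $p'$ lie in different components of $(V,S)$. Otherwise it is the fibre of such a power over $w=0$. In both cases the same lemma shows that restriction identifies $H^*(Y_S,\cO)$ with $\Lambda^*A_S$.

The components of $(V,S)$ containing neither $p$ nor $p'$ are paths. By flatness of $\pi$, they contribute the structure sheaves of partial diagonals to $K_S$. Every other edge $e\in S$ has $D_e$ cut out by $z_e$ near $Y_S$, by Lemma \ref{lm:family}(2). So these edges contribute the Koszul complex $\cO[\theta_e]$ of the $z_e$. The lattice spanned by these $z_e$ has a basis which is a regular sequence, and the linear relations among them form $B_S$. Hence
\[
K_S\simeq\cO_{Y_S}\otimes\Lambda^*B_S,\qquad\mathbb H^*(X,K_S)=H_S,
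\]
where a cycle $\sum\gamma_ee$ is represented by $\sum\gamma_e\theta_e$. The maps $\rho_e$ are the natural algebra maps, and the $g_e$ are odd maps of $H_S$-modules. If a spoke $e$ joins two components, then $\rho_e$ is onto, and $g_e$ is determined by $g_e(1)=\partial e$. If $e$ closes a cycle, then $Y_S\subset D_e$, and $g_e=\partial/\partial\theta_e$ is contraction with $\iota_e$.

It remains to consider $S=I_-$. The cohomology sheaves of $\cA$ are $\cO_C$ and $\omega=\cO_C\gamma$, where $\gamma=\pm dz$ is represented by $\sum_i\theta_{e_i}$ wherever these are defined. The unit $\cO\to\cA$ factors through $K_{S-e_0}$. It therefore gives a map $\Lambda^*A_S\to\mathbb H^*(X,\cA)$, which splits the projection to $H^*(C,\cO)$. So $\mathbb H^*(X,\cA)$ is free over $\Lambda^*A_S$ on $1$ and $\gamma$. The maps into this vertex are $\Lambda^*A_\emptyset$-linear. They satisfy $\rho_e(1)=1$, $g_e(1)=\partial e$ and $g_e(\gamma)=\partial e\cdot\gamma$, by naturality for the maps $\cO\to\cA$ and $\omega[1]\to\cA$. This proves the claim.

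Elements of $A_S$ have degree and weight $1$, and elements of $B_S$ have degree and weight $-1$. So degrees and weights agree with those in Section \ref{sec:graph}, and together they determine the filtration level. There are thus no higher differentials and no extension problems. Now apply Lemma \ref{lm:graph} with $|V|=n+2$, $|I_+|=2n$, $n_+=0$ and $n_-=3n$.
\end{proof}

Next we push $\cM$ forward to $E$. Think of the edges in $I_--S$ as cuts of the cycle. If they cut it into arcs with $n_0,\ldots,n_j$ vertices, then
\[
R\Pi_*(K_S\otimes L^{\boxtimes n})=R_{n_0}\otimes\cdots\otimes R_{n_j}.
\]
These sheaves form a chain complex $\cB_n$, with $j+1$ cuts in degree $j$, whose differential removes a cut and multiplies. This complex also makes sense for $n=1$. We write $h_j(n)$ for the homology sheaves of $\cB_n\sh1$.

The last vertex of the cube has cohomology sheaves $R_n$ and $R_n\otimes\omega=R_n\sh{-1}$. So we get maps
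\[
\lambda_n\colon h_0(n)\to R_n\sh1,\qquad\delta_n\colon h_1(n)\to R_n.
\]
The first is the sum over the $n$ cuts, and it is onto. For $n\geq2$, let $\cT_j(n)$ be the cohomology sheaf of $R\Pi_*\cM\sh1$ in degree $n-1-j$. Then $\cT_j(n)=0$ for $j<0$, and the long exact sequence gives
\begin{equation}\label{eq:layers}
\begin{gathered}
0\to\coker\delta_n\to\cT_0(n)\to\ker\lambda_n\to0,\\
\cT_1(n)=\ker\delta_n,\qquad\cT_j(n)=h_j(n)\quad(j\geq2).
\end{gathered}
\end{equation}
For $n=1$ the map $\lambda_1$ is an isomorphism and $\delta_1=0$. We use \eqref{eq:layers} as the definition in this case, so that $\cT_0(1)=R_1$ and all other $\cT_j(1)$ vanish.

A $1$-chain of $\cB_n$ is a sum of terms $f'\otimes f$ with cuts $e_i,e_j$, where $0\leq i<j<n$ and $f$ belongs to the arc $i+1,\ldots,j$.

\begin{lemma}\label{lm:delta}
Up to an overall sign, $\delta_n$ sends a cycle $\sum f'\otimes f$ to $\sum f'\partial_zf$.
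\end{lemma}

\begin{proof}
Since $C$ is integral, we can calculate on the open set where $w$ and all $z_i$ are finite and $z_i\neq0,w$. There $L$ is trivial, and we can take $K_e=\cO[\theta_e]$ for all $e\in I_-$. Lift $f'\otimes f$ to the function $f'(z_0)f(z_j)$. Its boundary appears with opposite signs at the two vertices with the single cuts $e_i$ and $e_j$. At each such vertex the terms $f'(z_0)f(z_0)$ cancel, because we started with a cycle. The remaining term is the Koszul boundary of
\[
f'(z_0)\,\frac{f(z_j)-f(z_0)}{z_j-z_0}\sum\pm\theta_e,
\]
where the sum runs along the path from $0$ to $j$ which avoids the cut. The two paths differ by $\gamma$. At the last vertex we therefore get $\pm\sum f'\partial_zf\cdot\gamma$.
\end{proof}

\section{Periodicity}\label{sec:period}

For a graded $R$-bimodule $M$, let $\cH(R,M)_n$ be the part of degree $n$ in the normalized Hochschild complex over $\cO_E$ with coefficients in $M[t^{\pm1}]$. Here $t$ has degree and weight $0$, and the right action of $f\in R_i$ is multiplied by $t^i$. Thus
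\[
d(f_0\otimes f_1)=t^{|f_1|}f_0f_1-f_1f_0.
\]
We use the same notation with $P$ in place of $R$.

\begin{lemma}
For $n\geq1$ there is a quasi-isomorphism $\cH(R,R)_n\to\cB_n$.
\end{lemma}

\begin{proof}
A chain $(f_0\otimes\cdots\otimes f_j)t^i$ determines integers $i_0<\cdots<i_j\leq i_0+n$ by $i_0=i$ and $i_l=i_{l-1}+|f_l|$. The chains with $|f_0|>0$ form a subcomplex, and those with $f_0=1$ give a shifted copy of its chain groups. The differential from the second to the first is $\pm(1-\tau)$, where $\tau$ is the signed rotation $(i_0,\ldots,i_j)\mapsto(i_1,\ldots,i_j,i_0+n)$. Since $\tau$ generates a free action of $\Z$ on these sequences, $1-\tau$ is injective. Its cokernel is $\cB_n$.
\end{proof}

Locally on $E$, the complex $\cH(P,M)$ for $M=P$ or $R$ is quasi-isomorphic to the Koszul complex
\begin{equation}\label{eq:koszul}
\begin{gathered}
M[t^{\pm1}]\otimes\Lambda^*(dv,d\xi,dy),\\
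dv\mapsto(t-1)v,\qquad d\xi\mapsto(t-1)\xi,\qquad dy\mapsto(t^2-1)y.
\end{gathered}
\end{equation}
After inverting $v$ or $\xi$, the variable $t$ becomes $1$ in homology, and our complexes calculate the ordinary Hochschild homology of the corresponding affine chart. Under this localization, the $1$-cycle $\sum(f_0\otimes f_1)t^i$ becomes the form $\sum f_0\,df_1$. By Lemma \ref{lm:delta}, the map $\delta_n$ is contraction of this form with $\partial_z$, up to sign.

The surface $C$ lies in the smooth locus of $\Proj P\to E$. Let $\tO^j$ be the restriction to $C$ of the sheaf of relative $j$-forms on $\Proj P$. By adjunction, wedge product with $dW$ gives
\begin{equation}\label{eq:adj}
\tO^2\otimes L^4\cong\omega\otimes\pi^*N^2.
\end{equation}
The sheaf $\tO^1$ is generated by the forms
\begin{equation}\label{eq:forms}
v\,d\xi-\xi\,dv,\qquad v\,dy-2y\,dv,\qquad \xi\,dy-2y\,d\xi
\end{equation}
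of degrees $2,3,3$. Hence $R^1\pi_*(\tO^1\otimes L^n)=0$ for $n\geq4$.

\begin{lemma}\label{lm:large}
For $n\geq5$, the homology sheaves of $\cH(P,R)_n$ are $\pi_*(\tO^j\otimes L^n)$ for $j=0,1,2$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Only sheaves $R_i$ with $i\geq n-4\geq1$ occur in \eqref{eq:koszul}. By Lemma \ref{lm:family}(1), this complex is the derived direct image of the corresponding Koszul complex on $C$, whose homology sheaves are $\tO^j\otimes L^n$. None of these has a higher direct image, by \eqref{eq:adj} and \eqref{eq:forms}.
\end{proof}

\begin{proposition}\label{prp:period}
Let $n\geq1$. Then $\ker\lambda_{n+4}=0$ and
\[
\cT_0(n+4)\cong\cQ_0,\qquad\cT_1(n+4)\cong\cQ_1,\qquad\cT_{j+2}(n+4)\cong\cT_j(n)\otimes N^2\quad(j\geq1).
\]
The sheaf $\cT_2(n+4)$ is an extension of $\ker\lambda_n\otimes N^2$ by $\coker\delta_n\otimes N^2$.
\end{proposition}

\begin{proof}
The complex of bimodules $R\otimes^{\mathbf L}_PR$ has homology $R$ in degree $0$, and a copy of $R\otimes N^2$ generated by $W$ in degree $1$. Applying $\cH(R,-)_{n+4}$ gives an exact triangle
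\[
\cH(R,R)_n\otimes N^2[1]\to\cH(P,R)_{n+4}\to\cH(R,R)_{n+4}.
\]
Put $F_j=\pi_*(\tO^j\otimes L^{n+4})\sh1$. By Lemma \ref{lm:large} we get a long exact sequence
\[
\cdots\to F_j\to h_j(n+4)\to h_{j-2}(n)\otimes N^2\to F_{j-1}\to\cdots
\]
with $F_j=0$ for $j\geq3$.

The $F_j$ embed into their localizations at $v$, so we can identify the two remaining connecting maps on the affine plane curve $v=1$. There the map to $F_1$ is the conormal map $f\mapsto\pm f\,dW$. The map to $F_2$ is $\alpha\mapsto\pm dW\wedge\alpha$, since the sequence is linear over the algebra of forms on the plane. So the first map is $\lambda_n$ followed by the injection $\pm dW$. The second map is $\pm\delta_n$, if we use \eqref{eq:adj} to write $F_2=R_n\otimes N^2$. This gives the claims about $\cT_j(n+4)$ for $j\geq2$.

We also get $h_0(n+4)=R_{n+4}\sh1$. Since $R^1\pi_*L^n=0$, the conormal sequence gives $h_1(n+4)=\pi_*(\Omega\otimes L^{n+4})\sh1$. Hence $\ker\delta_{n+4}=\cQ_1$. Let $\mathcal I$ be the ideal sheaf of $Z$. The kernel of $\Omega\sh1\to\mathcal I$ is finite over $E$, so the image of $\delta_{n+4}$ is $\pi_*(\mathcal I\otimes L^{n+4})$. As $\mathcal I$ is a quotient of $\tO^1\sh1$, we have $R^1\pi_*(\mathcal I\otimes L^{n+4})=0$. Therefore $\coker\delta_{n+4}=\cQ_0$.
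\end{proof}

\section{The initial cases}\label{sec:initial}

It remains to find $\cT_j(n)$ for $n=2,3,4$. We start with the homology of $\cH(P,P)$, which agrees with that of $\cH(R,R)$ in degrees $n\leq3$.

The differential in \eqref{eq:koszul} is $t-1$ times the Koszul differential of the regular sequence $v,\xi,(t+1)y$. So for $j\geq1$ the homology is the module of Koszul syzygies, reduced modulo $t-1$. Let $\iota$ be the contraction of forms on $P$ given by $dv\mapsto v$, $d\xi\mapsto\xi$, $dy\mapsto2y$. The sequence $v,\xi,2y$ is also regular, and we obtain
\begin{equation}\label{eq:poly}
\begin{gathered}
H_0=P[t^{\pm1}]/\big((t-1)v,(t-1)\xi,(t^2-1)y\big),\\
H_1=\ker(\iota\colon\Omega^1_P\to P)\cong\Omega^2_P/\iota\Omega^3_P,\qquad H_2\cong\Omega^3_P,\qquad H_3=0.
\end{gathered}
\end{equation}
The module $H_1$ is generated by the forms \eqref{eq:forms}. By \eqref{eq:field} and Euler's formula, contraction with $\partial_z$ sends them to $-W_y$, $W_\xi$ and $-W_v$.

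\begin{lemma}\label{lm:two}
We have $\cT_j(2)=0$ for $j\geq1$, $\ker\lambda_2=N\sh1$, and $\coker\delta_2=R_2/N$ for an embedding $N\to R_2$. This quotient has no $\Z$-torsion.
\end{lemma}

\begin{proof}
By \eqref{eq:poly}, the kernel of $\lambda_2$ is generated by $(t-1)y$, and $h_1(2)=\Lambda^2R_1\sh1=N$. The map $\delta_2$ sends the generator to $\pm W_y$, which is non-zero modulo every prime. As $E$ is integral modulo every prime, $\delta_2$ is injective and its cokernel has no $\Z$-torsion.
\end{proof}

\begin{lemma}\label{lm:three}
We have $\cT_j(3)=0$ for $j\geq1$, and $J=\cT_0(3)$ has $H^1(E,J)=0$. For $k\geq0$, the groups $H^0(E,J(2k))$ and $H^0(E,\cQ_0(2k))$ are isomorphic in all weights except $5$. In weight $5$, the rank of the first group is larger by $1$, and its torsion subgroup is $\Z/2\Z$ if $k\geq1$ and $0$ if $k=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:poly} we have $\ker\lambda_3=0$, the sheaf $h_1(3)$ is locally free of rank $4$, and
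\[
J=P_3/(vW_y,\ \xi W_y,\ W_\xi,\ W_v).
\]
In particular $H^1(E,J)=0$. We compare $J$ with $\cQ_0$ through the restriction map $J\to\cQ_0$, using that a surjection between isomorphic finitely generated abelian groups is bijective.

Over $U_0$, the module $J$ has generators $1,\mu,y_0,\mu^2,\mu y_0,\mu^3$, and its relations reduce to
\[
\mu^3=0,\qquad2\mu y_0=0,\qquad3\mu^2=0,\qquad2y_0=w\mu^2.
\]
Splitting the torsion into its primary parts shows that it is isomorphic to $Q_0[w]$ in each weight. The restriction map is onto, since $\mu\equiv-y$ and $y_0\equiv-\varepsilon$ modulo $w$, with corrections involving generators of $Q_0$ of higher weight. So it is an isomorphism over $U_0$. In particular $J$ has rank $2$, and $\delta_3$ is injective.

Over $U_\infty$, the quotient of $P_3$ by $vW_y$ and $\xi W_y$ has the $\Gamma$-basis $1,\varepsilon,\xi,y+a$. Put $c_i=r^i(y+a)+r^{i+1}\xi$ for $i\geq2$. In this quotient we have $W_\xi=-2\varepsilon$ and $W_v=6c_2$. The $c_i$ form a $\Z$-basis for the kernel of the surjection
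\[
\Gamma\xi\oplus\Gamma(y+a)\to r\Z[r],\qquad\xi\mapsto r,\quad y+a\mapsto-r^2,
\]
and $\Gamma c_2$ is spanned by the $c_i$ with $i\neq3$. So as a graded group,
\[
J(U_\infty)\cong\Gamma\oplus r\Z[r]\oplus(\Gamma/2\Gamma)\varepsilon\oplus\Z c_3\oplus\bigoplus_{i\neq3}(\Z/6\Z)c_i.
\]
By \eqref{eq:cusp}, this is isomorphic to $Q_0[\xi]$ in every weight except $5$. In weight $5$ it has rank $3$ instead of $2$, and its torsion subgroup has order $2$ and is generated by $a\varepsilon$. The restriction map is onto by Lemma \ref{lm:blocks}, and it sends $a\varepsilon$ to $\xi^2\varepsilon\neq0$.

Thus the kernel of $J\to\cQ_0$ is a copy of $\Z$ in weight $5$, supported at the cusp. It follows that $H^0(E,J(2k))$ is the preimage of $H^0(E,\cQ_0(2k))$ in $J(U_\infty)$. This preimage contains $a\varepsilon$ exactly when $2k\geq2$.
\end{proof}

\begin{lemma}\label{lm:four}
We have $\ker\lambda_4=0$, $\cT_0(4)\cong\cQ_0$, $\cT_2(4)\cong N^2$, and $\cT_j(4)=0$ for $j\geq3$. There are exact sequences
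\begin{gather*}
0\to N^2\sh1\oplus N^2\sh1\to\cT_1(4)\to\mathcal V\to0,\\
0\to\mathcal V\to\cQ_1\to\cO(2)\sh6\to0,
\end{gather*}
and $H^1(E,\mathcal V)=0$.
\end{lemma}

\begin{proof}
The kernel of $\cH(P,P)_4\to\cH(R,R)_4$ is spanned by the elements $Wt^i$ and $(1\otimes W)t^i$. So its homology is $N^2[t]/(t^4-1)$, in degree $0$. By \eqref{eq:poly}, an element $c(t)W$ vanishes in $H_0$ exactly when $t^2-1$ divides $c(t)$. We deduce that $h_0(4)=R_4\sh1$, that $h_2(4)=\Lambda^2R_1\otimes N\sh1=N^2$, and that the higher homology vanishes. We also get an exact sequence
\begin{equation}\label{eq:first}
0\to H_1\to h_1(4)\sh{-1}\to N^2\oplus N^2\to0,
\end{equation}
where $H_1$ is the part of degree $4$ in \eqref{eq:poly}. The two summands correspond to $c(t)=t^2-1$ and $c(t)=t(t^2-1)$.

Let $F=\pi_*(\tO^1\otimes L^4)$. By the Euler sequence, $F$ consists of the $1$-forms $\alpha$ on $P$ of degree $4$ for which $\iota\alpha$ is a multiple of $W$. The coefficient of $y^2$ shows that exactly the even multiples occur. So $\alpha\mapsto\iota\alpha/2W$ identifies $F/H_1$ with $N^2$, and it sends $dW$ to $2$. This gives
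\begin{equation}\label{eq:second}
0\to H_1\to F/N^2dW\to N^2/2N^2\to0.
\end{equation}
If a chain $\sum(f_0\otimes f_1)t^i$ of $\cH(P,P)_4$ has boundary $c(t)W$, then $\alpha=\sum f_0\,df_1$ satisfies $\iota\alpha=c'(1)W$. Hence localization maps \eqref{eq:first} to \eqref{eq:second}, by the identity on the left and by the sum on the right. Therefore
\[
h_1(4)\to(F/N^2dW)\sh1
\]
is onto, with kernel isomorphic to $N^2\sh1\oplus N^2\sh1$. The map $\delta_4$ factors through it. We define $\mathcal V$ as the kernel of the induced map to $R_4$, which gives the first exact sequence.

Let $\Theta$ be the relative tangent sheaf of $\pi$. By \eqref{eq:adj}, the kernel of the map $\tO^1\otimes L^4\sh1\to L^4$ is $\Theta\otimes\pi^*N^2$, and $dW$ corresponds to $\pm\partial_z$. Dividing by $dW$ and pushing forward gives an exact sequence
\[
0\to\mathcal V\to\cQ_1\xrightarrow{\ \varphi\ }R^1\pi_*\cO\otimes N^2\sh1\to R^1\pi_*\Theta\otimes N^2\to0,
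\]
whose third term is $\cO(2)\sh6$. We claim that $\varphi$ is onto.

The vector fields on the two charts of the curve $E$ are $\Z[z]\partial_z$ and $z\Z[z^{-1}]\partial_z$. So $R^1\pi_*\Theta$ vanishes over $U_0$. Over $U_\infty$ we have a graded $\Gamma$-linear map $\varphi\colon Q_1[\xi]\to\Gamma\sh6$. It satisfies $\varphi(e_6)=c\in\Z$, and $\varphi(\xi e_6)=0$ because $\Gamma$ has no elements of weight $1$. By \eqref{eq:action}, the identities $a\xi+b=\xi y$ and $a(y+a)+b\xi=0$ hold on $Q_1[\xi]$. Hence
\[
\varphi(\xi ye_6)=cb,\qquad\varphi(ye_6)=-ca.
\]
These four elements generate $Q_1[\xi]$ over $\Gamma$, so the image of $\varphi$ is $c\Gamma$. As $\varphi$ is onto over $U_0\cap U_\infty$, we get $c=\pm1$, and the claim follows.

The same formulas show that $\varphi$ maps $H^0(E,\cQ_1)=Q_1$ onto $H^0(E,\cO(2))=\Z\oplus\Z a$. So $H^1(E,\mathcal V)=0$. Finally, $R^1\pi_*\Theta=0$ implies that the image of $\delta_4$ is $\pi_*(\mathcal I\otimes L^4)$. Since $R^1\pi_*(\tO^1\otimes L^4)=0$, we get $\coker\delta_4=\cQ_0$ as in Proposition \ref{prp:period}.
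\end{proof}

\section{Four strand torus links}\label{sec:main}

Let $T(4,n)$ be the closure of $(\sigma_1\sigma_2\sigma_3)^n$, with all strands oriented in the same direction. We record a summand in bidegree $(i,j)$ by the monomial $u^iq^j$. Put $x=uq^2$ and $[m]=\sum_{0\leq i<m}x^i$, so that $[m]=0$ for $m\leq0$. For $k\geq0$ let
\[
\Phi_k=\sum_{c=0}^{k-1}u^{2c}x^{4c}[2c+1].
\]

\begin{theorem}\label{thm:main}
Let $n=4k+l$ with $k\geq0$ and $l\in\{1,2,3,4\}$. The reduced odd Khovanov homology of $T(4,n)$ is a direct sum of copies of $\Z$, $\Z/2\Z$ and $\Z/3\Z$, which are counted by
\begin{align*}
\Z:&\qquad q^{3n-3}\big((1+x^2)(1+ux^6)\Phi_k+u^{2k}x^{4k}\Psi^0_l\big),\\
\Z/2\Z:&\qquad uq^{3n-3}\big((x^3+x^5)\Phi_k+u^{2k}x^{4k}\Psi^2_l\big),\\
\Z/3\Z:&\qquad uq^{3n-3}\big(x^4\Phi_k+u^{2k}x^{4k}\Psi^3_l\big).
\end{align*}
Here
\begin{align*}
\Psi^0_1&=[2k+1]+x^3[2k],\\
\Psi^0_2&=(1+x^2)[2k+1]+x^3[2k+2]+x^5[2k],\\
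\Psi^0_3&=(1+x^2)[2k+1]+x^5,\\
\Psi^0_4&=(1+x^2)[2k+1]+ux^7[2k]+(2ux^5+u^2x^4)(1+x^2[2k+1]).
\end{align*}
We have $\Psi^2_l=\Psi^3_l=0$ for $l=1,2$, and
\begin{align*}
\Psi^2_3&=x^3[2k+1]+x^6[2k],&\Psi^3_3&=x^4+x^6[2k-1],\\
\Psi^2_4&=(x^3+x^5)[2k+1],&\Psi^3_4&=x^4[2k+1].
\end{align*}
\end{theorem}

\begin{proof}
For $n=1$ we have the unknot, so let $n\geq2$. Repeated use of Proposition \ref{prp:period} gives
\begin{align*}
\cT_{2c+j}(n)&\cong\cQ_j(2c)\sh{4c}&&(0\leq c<k,\ j=0,1),\\
\cT_{2k+j}(n)&\cong\cT_j(l)(2k)\sh{4k}&&(j\geq0).
\end{align*}
For $l=2$ and $j=0$, the second line only means that both sides are extensions of the same two sheaves. By Lemmas \ref{lm:family}(1) and \ref{lm:blocks} and Section \ref{sec:initial}, none of these sheaves has an $H^1$. So Proposition \ref{prp:cube} shows that the part of weight $\nu$ in $H^0(E,\cT_j(n))$ is
\[
\rKh^{-\nu-j,\,-(3n-3)-2\nu}(T(4,-n)),
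\]
and that there is no other homology.

By \cite{LuP}, the odd complexes of a link and its mirror are dual to each other. Since the unreduced homology consists of two copies of the reduced homology, the universal coefficient formula also holds for the reduced groups. Thus a free summand of weight $\nu$ in $H^0(E,\cT_j(n))$ contributes $q^{3n-3}u^jx^\nu$ for $T(4,n)$, and a torsion summand contributes $u$ times this monomial. By Lemma \ref{lm:blocks} and \eqref{eq:cusp}, the sheaves $\cT_j(n)$ with $j<2k$ give the terms involving $\Phi_k$.

For the remaining terms we use the Euler characteristic $\chi$, with weight $\nu$ recorded by $x^\nu$. It satisfies $\chi(\cO(m))=[m+1]-x$ for $m\geq0$. If $H^1$ vanishes and the sheaf has no $\Z$-torsion, then $\chi$ determines $H^0$.

For $l=1$, equation \eqref{eq:filt} gives
\[
\chi(R_1(2k))=[2k+1]-x+x([2k+2]-x)=\Psi^0_1.
\]
For $l=2$, Lemma \ref{lm:two} and \eqref{eq:filt} give a free group with
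\[
\chi=\Psi^0_1+x^2([2k+3]-x)+x^3([2k+2]-x)=\Psi^0_2.
\]
For $l=3$ we start from $H^0(E,\cQ_0(2k))$, whose three kinds of summands are counted by $(1+x^2)[2k+1]$, $(x^3+x^5)[2k+1]$ and $x^4[2k+1]$. By Lemma \ref{lm:three} we have to add one $\Z$ in weight $5$, remove one $\Z/2\Z$ in weight $5$, and for $k\geq1$ also remove the $\Z/3\Z$ in weight $5$.

For $l=4$ we use Lemma \ref{lm:four}. The sheaf $\cT_0(4)$ gives $H^0(E,\cQ_0(2k))$. The other two sheaves have no $\Z$-torsion, and
\begin{align*}
\chi(N^2(2k))&=x^4(1+x^2[2k+1]),\\
\chi(\mathcal V(2k))&=(x^6+x^8)[2k+1]-x^6([2k+3]-x)=x^7[2k].\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex:small}
For $T(4,3)=T(3,4)$, the theorem gives the free part $q^6+u^2q^{10}+u^5q^{16}$, a summand $\Z/2\Z$ at $u^4q^{12}$, and a summand $\Z/3\Z$ at $u^5q^{14}$. The last one is the torsion observed in \cite{Shu,Sch}.

For $T(4,5)$ the free part is
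\[
q^{12}+u^2q^{16}+u^6q^{20}+u^7(q^{22}+q^{24})+u^8q^{24}+u^9(q^{26}+q^{28})+u^{10}q^{28}.
\]
There are summands $\Z/2\Z$ at $u^4q^{18}$ and $u^6q^{22}$, and a summand $\Z/3\Z$ at $u^5q^{20}$. Setting $u=-1$ in the free part gives the Jones polynomial $q^{12}+q^{16}+q^{20}-q^{22}-q^{26}$.
\end{example}

\begin{remark}
Negative $n$ are covered by duality, and the unreduced homology is obtained by multiplying with $q+q^{-1}$. After dividing by $q^{3n-3}$, the formulas converge as $n\to\infty$. The limit is obtained by omitting the terms $\Psi$ and replacing $\Phi_k$ with
\[
\frac{1+u^7q^{10}}{(1-u^6q^8)(1-u^8q^{12})}.
\]
The generator $u^8q^{12}$ has the period $8$ found for three strands in \cite[\S 8]{Sch}.
\end{remark}

\section{Torus links with more strands}

With five or more strands, the Tait graph of the standard diagram has at least two concentric cycles, and Section \ref{sec:period} has no direct analogue. We can still determine the homology in low degrees. The argument is the one used by Sto\v{s}i\'c \cite{Sto} for even Khovanov homology. We include it, as we need it for the odd theory.

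\begin{theorem}\label{thm:torsion}
Let $5\leq m\leq n$. For $i\leq6$ and all $j$ we have
\[
\rKh^{i,\,j+(m-1)(n-1)}(T(m,n))\cong\rKh^{i,\,j+12}(T(4,5)).
\]
For all $4\leq m\leq n$ we have $\rKh^{5,\,(m-1)(n-1)+8}(T(m,n))\cong\Z/3\Z$.
\end{theorem}

\begin{proof}
Let $5\leq m\leq n$, and call $\beta=\sigma_1\cdots\sigma_{m-1}$ a row. We remove the last row of $\beta^n$ one crossing at a time, starting at the end. The $1$-smoothing of $\sigma_p$ in the closure of $\beta^{n-1}\sigma_1\cdots\sigma_p$ is a diagram $\mathcal D_p$ with a cup at the positions $p,p+1$. Going around the closure, this cup is followed by $\beta^{m-1}\sigma_1\cdots\sigma_{p-1}$.

Orient $\mathcal D_p$ and pull the cup through these crossings. If it starts at a position $p\geq2$, it passes one row by a Reidemeister II move and arrives at position $p-1$. If it starts at position $1$, it passes two rows by the removal of a kink, $m-2$ Reidemeister II moves, and the removal of a second kink. It then arrives at position $m-1$. Each of these moves removes exactly one negative crossing. For $p\leq m-2$, the $m-1$ rows give
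\[
(p-1)+m+(m-2-p)=2m-3
\]
moves. For $p=m-1$ we also use the partial row, and get $(m-2)+1+(m-2)=2m-3$ moves.

By invariance, the hypercube complex of $\mathcal D_p$ without its overall shift has no homology in degrees below $2m-3\geq7$. The long exact sequence of the crossing $\sigma_p$ shows that removing it does not change the homology in degrees $i\leq6$, apart from lowering the $q$-degree by $1$. So we can pass from $T(m,n)$ to $T(m,n-1)$, with a shift by $m-1$. Using $T(m,m-1)=T(m-1,m)$, we eventually reach $T(4,5)$.

The second claim follows from Example \ref{ex:small} for $m\geq5$, and from Theorem \ref{thm:main} for $m=4$.
\end{proof}

Together with the result of Sch\"utz for three strands, this shows that $T(m,n)$ has torsion of order $3$ whenever $3\leq m\leq n$ and $n\geq4$.

\end{document}
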